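\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{picard}{Picard's Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title[Entire solutions of Briot--Bouquet equations: an elementary proof]
{Entire solutions of higher order Briot--Bouquet equations:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eremenko, Ng and Zhang, and independently Marques, proved that a
transcendental entire solution of an irreducible nonlinear equation
$F(y,y^{(k)})=0$ is a rational function of an exponential. We give a
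short proof which uses neither Wiman--Valiron theory nor the Borel
transform and indicator diagrams. A pointwise estimate, obtained from
Cauchy's inequalities, reduces the result to Liouville's theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $\W$ denote the class of rational functions, elliptic functions and
rational functions of an exponential $e^{cz}$. Briot and Bouquet
\cite{BB56} showed that for $k=1$ this class contains every function
which is meromorphic in the plane and satisfies an equation
\begin{equation}\label{eq:bb}
 F(y,y^{(k)})=0,\qquad 0\neq F\in\C[X,Y],\quad k\geq1.
\end{equation}
Picard \cite{Pic80} obtained the same conclusion for $k=2$. For
$k\geq3$ it fails for some solutions of the linear equations
\begin{equation}\label{eq:linear}
 y^{(k)}+ay+b=0,\qquad a,b\in\C.
\end{equation}

Equations of arbitrary order were taken up by Hille \cite{Hil78} and by
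Eremenko \cite{Ere82}, whose work led to the conjecture that
\eqref{eq:linear} accounts for all exceptions. Eremenko, Liao and Ng
\cite{ELN09} confirmed this for solutions with a pole. Yanchenko
\cite{Yan22} dealt with entire solutions under the assumption that the
leading form of $F$ has no repeated factor. The entire case was settled
in October 2026 by Eremenko, Ng and Zhang \cite[Theorem~1.1]{ENZ26} and,
independently, by Marques \cite{Mar26}. Our purpose is to give a simpler
proof of their result.

\begin{thm}\label{thm:main}
Let $F$ be irreducible of total degree at least two, and let $y$ be a
transcendental entire solution of \eqref{eq:bb}. Then $y(z)=R(e^{cz})$
for some Laurent polynomial $R$ and some $c\in\C^*$.
\end{thm}

The difficult case, in the two earlier proofs and in ours, is
\begin{equation}\label{eq:composition}
 f=P(h),\qquad f^{(k)}-f=S(h),\qquad n=\deg P\geq2,\quad \deg S<n,
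\end{equation}
where $h$ is entire and $P,S$ are polynomials, possibly with $S=0$. Both
papers reach \eqref{eq:composition} through results that rest on
Wiman--Valiron theory. They then use the Borel transform and P\'olya's
theory of indicator diagrams to write $f$ as an exponential sum plus a
smaller remainder, and they count zeros to show that the sum has at most
two terms. An indicator diagram bounds the remainder only up to a factor
$e^{\varepsilon|z|}$, and both proofs need one more stage, in which they
return to the differential equation. In \cite{ENZ26} a linear equation
for $f(z+2\pi in)-f(z)$ is used to produce a period. In \cite{Mar26} a
remainder of exponential type zero is isolated and then shown to be
constant.

The new point here is Proposition~\ref{prop:approx}. The exponential sum
is the limit of the derivatives $f^{(k)},f^{(2k)},\dots$, and Cauchy's
inequalities bound the remainder directly, \emph{without} the factor
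$e^{\varepsilon|z|}$. This replaces P\'olya's theory, and it also
removes the last stage: on taking $n$th roots, we find that $h$ differs
from a sum of two exponentials by a bounded entire function. In the
reduction to \eqref{eq:composition}, a single Cauchy estimate replaces
Wiman--Valiron theory. Apart from textbook facts, the proof of
Theorem~\ref{thm:main} quotes only the classical theorem of Picard
stated in Section~\ref{sec:reduction}, which the earlier proofs also use.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:reduction} leads from \eqref{eq:bb} to
\eqref{eq:composition}. The pointwise estimate is proved in
Section~\ref{sec:cauchy} and is used in Section~\ref{sec:rigidity} to
determine $h$. Section~\ref{sec:classification} deduces
Theorem~\ref{thm:main} and the description of all meromorphic solutions.

\medskip
\noindent\textbf{Acknowledgment of sources.}
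The parametrization by Picard's theorem and the separate treatment of
two omitted points come from \cite{Ere82,ELN09}. Comparing $f$ with an
exponential sum is the plan of both \cite{ENZ26} and \cite{Mar26}, and
our Lemma~\ref{lem:antipodal} is a shortened form of their zero count
(\cite[Lemma~4.1]{ENZ26}, \cite[Lemma~3.2]{Mar26}). The form of $h$ in
Theorem~\ref{thm:composition}, and the idea of finding it by extracting
roots in two opposite directions, are due to Marques
\cite[Section~3.3]{Mar26}. He also uses Gronwall's inequality to bound
the growth \cite[Lemma~2.5]{Mar26}. The choice of points in
Lemma~\ref{lem:degree} is the standard doubling argument; see, for
example, \cite{PQS07}. The series \eqref{eq:series} is the classical
Neumann series for the inverse of $1-(d/dz)^k$.

\section{Necessary conditions and reduction to polynomial compositions}
\label{sec:reduction}

Throughout, $C$ denotes a positive constant which may change from one
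occurrence to the next. It may depend on the functions under
consideration, but not on the points at which they are evaluated.

We use Picard's results on uniformization \cite{Pic87} and on omitted
values in the following combined form.

\begin{picard}
Let $\phi$ be a nonconstant holomorphic map from $\C$ to a compact
Riemann surface $\Gamma$. If $\phi$ is not surjective, then $\Gamma$ is
the Riemann sphere and $\phi$ omits at most two points.
\end{picard}

The aim of this section is the following reduction. We prove it after
two lemmas.

\begin{prop}\label{prop:reduction}
Let $F$ and $y$ be as in Theorem~\ref{thm:main}. Then either $y$ is a
Laurent polynomial in $e^{cz}$ for some $c\in\C^*$, or there is
$\alpha\in\C^*$ such that $f(z)=y(\alpha z)$ satisfies
\eqref{eq:composition} with $h$ entire and $P$ monic.
\end{prop}

\begin{lem}\label{lem:degree}
Let $h$ be a nonconstant entire function, and let $P\not\equiv0$ and $Q$
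be rational functions such that $(P\circ h)^{(k)}=Q\circ h$. Then $Q/P$
has no pole at $\infty$.
\end{lem}

\begin{proof}
There are points $z_0$, with $|h(z_0)|$ arbitrarily large, such that
\begin{equation}\label{eq:doubling}
 |h(z)|\leq2|h(z_0)|\qquad\text{for}\quad
 |z-z_0|\leq\delta:=|h(z_0)|^{-1/(2k)}.
\end{equation}
To find one, start at any point where $|h|$ is large. If
\eqref{eq:doubling} fails, move to a point of the disk where $|h|$ is
more than twice as large, and repeat. The radii decrease at least
geometrically, so we remain in a bounded set. Since $h$ is bounded on
that set, the process stops.

Put $w_0=h(z_0)$. We have $|h-w_0|\leq3|w_0|$ in the disk
\eqref{eq:doubling}, so Schwarz's lemma gives $|h-w_0|\leq|w_0|/2$ for
$|z-z_0|\leq\delta/6$. At infinity, $P(w)$ is asymptotic to a nonzero
multiple of an integer power of $w$. For large $|w_0|$ it follows that
$|P\circ h|\leq C|P(w_0)|$ in the smaller disk, and Cauchy's inequality
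yields
\[
 |Q(w_0)|=|(P\circ h)^{(k)}(z_0)|\leq C\delta^{-k}|P(w_0)|
 =C|w_0|^{1/2}|P(w_0)|.
\]
As $|w_0|$ can be arbitrarily large, $Q/P$ has no pole at $\infty$.
\end{proof}

\begin{lem}\label{lem:growth}
Let $f$ be entire, and suppose that $|f^{(k)}|\leq A(B+|f|)$ in $\C$,
where $A,B\geq1$. Then the function $M=B+|f|+|f'|+\dots+|f^{(k-1)}|$
satisfies
\[
 M(z+\zeta)\leq e^{A|\zeta|}M(z)\qquad(z,\zeta\in\C).
\]
\end{lem}

\begin{proof}
The hypothesis gives $|f'|+\dots+|f^{(k)}|\leq AM$. Integrating along a
segment, we get
\[
 M(z+re^{i\theta})\leq M(z)+A\int_0^rM(z+te^{i\theta})\,dt,
\]
and Gronwall's inequality applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $\Gamma$ be the compact Riemann surface of the curve $F(X,Y)=0$, and
let $P,Q$ be the meromorphic functions on $\Gamma$ defined by the
coordinates $X,Y$. The nonconstant map $(y,y^{(k)})$ lifts to a
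holomorphic map $h:\C\to\Gamma$, so that
\[
 y=P(h),\qquad y^{(k)}=Q(h).
\]
The function $P$ is nonconstant, so it has a pole. Since $y$ and
$y^{(k)}$ are entire, $h$ omits the set $V$ of all poles of $P$ and $Q$.
By Picard's theorem we can identify $\Gamma$ with the sphere in such a
way that $P(\infty)=\infty$ and $V$ is $\{0,\infty\}$ or $\{\infty\}$.
Then $h$ is a nonconstant entire function.

Suppose that $V=\{0,\infty\}$. Then $P,Q$ are Laurent polynomials and
$h$ has no zeros. We apply Lemma~\ref{lem:degree} to $h,P,Q$, and also
to $1/h,P(1/w),Q(1/w)$. This shows that $Q/P$ is bounded near $\infty$
and near $0$, whence $|Q|\leq C(1+|P|)$ on $\C^*$. By
Lemma~\ref{lem:growth}, $y$ is of exponential type. So is $h$, because
$|w|\leq C(1+|P(w)|)$. A nonconstant entire function of exponential type
without zeros has the form $e^{cz+d}$ with $c\neq0$, and the first
alternative holds.

Now suppose that $V=\{\infty\}$. Then $P,Q$ are polynomials, and after
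multiplying the coordinate on the sphere by a constant we may assume
that $P$ is monic, of degree $n\geq1$. By Lemma~\ref{lem:degree},
\[
 Q=aP+S,\qquad a\in\C,\quad\deg S<n.
\]
If $n=1$, then $S$ is a constant and $F(X,aX+S)$ vanishes on the range
of $y$, hence identically. Thus $Y-aX-S$ divides $F$, which the
assumptions on $F$ exclude. So $n\geq2$.

If $a=0$, then $|y^{(k)}|\leq C(1+|y|)^{1-1/n}$. Integrating $k$ times,
we see that $K(r)=1+\max_{|z|\leq r}|y(z)|$ satisfies
$K(r)\leq Cr^kK(r)^{1-1/n}$ for $r\geq1$. Then $K(r)\leq Cr^{kn}$, which
is impossible for transcendental $y$. So $a\neq0$, and we can choose
$\alpha$ with $\alpha^ka=1$. Now $f(z)=y(\alpha z)$ satisfies
\eqref{eq:composition}, with $h(\alpha z)$ and $\alpha^kS$ in the roles
of $h$ and $S$.
\end{proof}

\section{Application of Cauchy's inequalities}\label{sec:cauchy}

Given a finite, possibly empty, subset $E$ of the unit circle and
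nonzero constants $c_\lambda$, $\lambda\in E$, we write
\begin{equation}\label{eq:GN}
 G(z)=\sum_{\lambda\in E}c_\lambda e^{\lambda z},\qquad
 N(z)=1+\sum_{\lambda\in E}|e^{\lambda z}|.
\end{equation}
Note that $N$ involves only those exponentials which occur in $G$.

\begin{prop}\label{prop:approx}
Let $0<\rho<1$, and let $f$ be an entire function such that
\begin{equation}\label{eq:sublinear}
 |f^{(k)}-f|\leq C(1+|f|)^\rho\qquad\text{in }\C.
\end{equation}
Then there are $G$ and $N$ as in \eqref{eq:GN}, with $E$ consisting of
$k$th roots of unity, such that
\begin{equation}\label{eq:approx}
 |f-G|\leq CN^\rho\qquad\text{in }\C.
\end{equation}
\end{prop}

\begin{proof}
Fix $A>1$ with $\sigma:=A\rho<1$. Since $\rho<1$, inequality
\eqref{eq:sublinear} implies that $|f^{(k)}|\leq A(B+|f|)$ for some
$B\geq1$. Let $M$ be the function in Lemma~\ref{lem:growth}, and put
$g=f^{(k)}-f$. Then
\[
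 |g(z+\zeta)|\leq CM(z+\zeta)^\rho\leq Ce^{\sigma|\zeta|}M(z)^\rho .
\]
Cauchy's inequality on the circle $|\zeta|=m$ gives
\[
 |g^{(m)}(z)|\leq C\,\frac{m!\,e^{\sigma m}}{m^m}\,M(z)^\rho
 \qquad(m\geq1),
\]
with $C$ independent of $m$. The ratio of consecutive coefficients tends
to $e^{\sigma-1}<1$. Hence $\sum_{m\geq0}|g^{(m)}|$ converges locally
uniformly, and its sum is at most $CM^\rho$. We can therefore define an
entire function by
\begin{equation}\label{eq:series}
 G=f+g+g^{(k)}+g^{(2k)}+\cdots.
\end{equation}
The partial sums of this series are $f,f^{(k)},f^{(2k)},\dots$, so
$G^{(k)}=G$. Thus $G$ has the form \eqref{eq:GN}, where $E$ is a set of
$k$th roots of unity. Termwise differentiation of \eqref{eq:series}
shows that
\begin{equation}\label{eq:jets}
 \sum_{j=0}^{k-1}|f^{(j)}-G^{(j)}|\leq\sum_{m=0}^\infty|g^{(m)}|
 \leq CM^\rho.
\end{equation}

It remains to replace $M$ by $N$. Since $|G^{(j)}|\leq CN$ and $N\geq1$,
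we get $M\leq CN+CM^\rho$ from \eqref{eq:jets}. As $\rho<1$, the last
term is at most $M/2$ plus a constant. Hence $M\leq CN$, and
\eqref{eq:jets} gives \eqref{eq:approx}.
\end{proof}

\section{Rigidity of polynomial compositions}\label{sec:rigidity}

We first show that an exponential sum which is close to an $n$th power
has at most two terms.

\begin{lem}\label{lem:antipodal}
Let $G$ and $N$ be as in \eqref{eq:GN}, let $n\geq2$ and $0<\rho<1$, and
suppose that an entire function $h$ satisfies
\begin{equation}\label{eq:power}
 |h^n-G|\leq CN^\rho\qquad\text{in }\C.
\end{equation}
Then any two distinct points of $E$ are antipodal.
\end{lem}

\begin{proof}
If not, choose distinct $\lambda,\mu\in E$ at minimal distance; they are
not antipodal. After a rotation of the variable $z$ we may assume that
$\lambda=b+i\beta$ and $\mu=b-i\beta$, where $b>0$ and $\beta\neq0$. By
minimality, the shorter arc from $\lambda$ to $\mu$ contains no other
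point of $E$, so all the other points have real part less than $b$.

Put $t_j=2\pi j/|\beta|$. Then $e^{\lambda t_j}=e^{\mu t_j}=e^{bt_j}$,
and $N(t_j+\zeta)^\rho=o(e^{bt_j})$ as $j\to+\infty$, uniformly for
bounded $\zeta$. By \eqref{eq:power},
\[
 e^{-bt_j}h(t_j+\zeta)^n\longrightarrow
 c_\lambda e^{\lambda\zeta}+c_\mu e^{\mu\zeta}
\]
locally uniformly in $\zeta$. The limit has a simple zero at each
solution of $e^{(\lambda-\mu)\zeta}=-c_\mu/c_\lambda$. By Hurwitz's
theorem $h^n$ also has a simple zero, which is impossible for $n\geq2$.
\end{proof}

\begin{thm}\label{thm:composition}
Suppose that \eqref{eq:composition} holds with $h$ entire and $P$ monic.
Then there are constants $a_+,a_0,a_-$ and a $k$th root of unity
$\lambda$ such that
\begin{equation}\label{eq:h}
 h(z)=a_+e^{\lambda z/n}+a_0+a_-e^{-\lambda z/n}.
\end{equation}
\end{thm}

\begin{proof}
Let $\rho=1-1/n$. The polynomials $S(w)$ and $P(w)-w^n$ have degree at
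most $n-1$, so both are bounded in modulus by $C(1+|P(w)|)^\rho$. The
bound for $S$ gives \eqref{eq:sublinear}, and
Proposition~\ref{prop:approx} provides $G$ and $N$ with
$|f-G|\leq CN^\rho$. In particular $1+|f|\leq CN$, so the bound for
$P(w)-w^n$ gives $|f-h^n|\leq CN^\rho$. Thus \eqref{eq:power} holds.

By Lemma~\ref{lem:antipodal}, $E\subset\{\lambda,-\lambda\}$ for some
$k$th root of unity $\lambda$. Substituting $z/\lambda$ for $z$, we may
assume that $\lambda=1$. We claim that there is a constant $a_+$ such
that
\begin{equation}\label{eq:bounded}
 h(z)-a_+e^{z/n}\quad\text{is bounded in the half-plane }
 x:=\Rea z\geq0.
\end{equation}

If $1\notin E$, then $G$ and $N$ are bounded in this half-plane. So is
$h$, by \eqref{eq:power}, and we take $a_+=0$. If $1\in E$, then
$N(z)\leq3e^x$ and $|G(z)-c_1e^z|\leq C$ for $x\geq0$, so
\eqref{eq:power} gives
\[
 h(z)^n=c_1e^z\bigl(1+u(z)\bigr),\qquad
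 |u(z)|\leq Ce^{(\rho-1)x}=Ce^{-x/n}\qquad(x\geq0).
\]
Choose $x_0\geq0$ such that $|u|\leq1/2$ for $x\geq x_0$. On this
connected set the function $h(z)e^{-z/n}(1+u(z))^{-1/n}$, formed with
the principal branch, is continuous and has $n$th power $c_1$. It is
therefore a constant $a_+$, and
\[
 |h(z)-a_+e^{z/n}|=|a_+|\,e^{x/n}\bigl|(1+u(z))^{1/n}-1\bigr|
 \leq Ce^{x/n}|u(z)|\leq C\qquad(x\geq x_0).
\]
In the strip $0\leq x\leq x_0$ the function $e^{z/n}$ is bounded, and so
is $h$, again by \eqref{eq:power}. This proves \eqref{eq:bounded}.

The same argument, applied to $h(-z)$, gives a constant $a_-$ such that
$h(z)-a_-e^{-z/n}$ is bounded for $x\leq0$. Since $|e^{-z/n}|\leq1$ for
$x\geq0$ and $|e^{z/n}|\leq1$ for $x\leq0$, the entire function
\[
 h(z)-a_+e^{z/n}-a_-e^{-z/n}
\]
is bounded in the whole plane. By Liouville's theorem it is a constant.
\end{proof}

\section{Completion of the proof and the classification}
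\label{sec:classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first alternative in Proposition~\ref{prop:reduction} is the desired
conclusion. In the second, $y(\alpha z)=P(h(z))$, and $h$ has the form
\eqref{eq:h} by Theorem~\ref{thm:composition}. Hence $y(z)=R(e^{cz})$
with
\[
 R(w)=P(a_+w+a_0+a_-w^{-1}),\qquad c=\frac{\lambda}{n\alpha}.\qedhere
\]
\end{proof}

As in \cite{ENZ26,Mar26}, one obtains all meromorphic solutions by
adding the theorem of Eremenko, Liao and Ng \cite[Theorem~1]{ELN09}:
\emph{a solution of \eqref{eq:bb} which is meromorphic in $\C$ and has
at least one pole belongs to $\W$.} That theorem has not been used above.

\begin{thm}\label{thm:classification}
Let $k\geq1$. A function $y$ meromorphic in $\C$ satisfies some equation
\eqref{eq:bb} if and only if it belongs to $\W$ or satisfies some
equation \eqref{eq:linear}.
\end{thm}

\begin{proof}
Let $y\notin\W$ satisfy \eqref{eq:bb}. Passing to a factor, we may assume
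that $F$ is irreducible. By the theorem just quoted $y$ is entire, and
it is transcendental because $\W$ contains the polynomials.
Theorem~\ref{thm:main} now forces $\deg F=1$. As $y$ is nonconstant, $F$
involves $Y$, and we obtain \eqref{eq:linear}.

Conversely, \eqref{eq:linear} is a special case of \eqref{eq:bb}. A
function $y\in\W$ lies in $\C(z)$, in some $\C(e^{cz})$, or in the field
of elliptic functions for some lattice. Each of these fields is closed
under differentiation and has transcendence degree one over $\C$, so $y$
and $y^{(k)}$ satisfy a nontrivial polynomial relation.
\end{proof}

\end{document}
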